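\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wu}{\overline w}
\newcommand{\wdn}{\underline w}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A sharp growth condition]{A sharp growth condition for meromorphic
solutions and the discrete Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A45 (primary), 30D35, 39A36 (secondary)}

\begin{document}

\begin{abstract}
Let $w$ be an admissible meromorphic solution of
\begin{equation}\tag{\dag}
w(z+1)+w(z-1)=R(z,w(z)),
\end{equation}
where $R$ is rational in $w$ and meromorphic in $z$. Halburd and Korhonen
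proved that if $w$ has finite order, then either $w$ solves a difference
Riccati equation or $(\dag)$ reduces to one of a short list of linear and
difference Painlev\'e equations. We find the optimal growth condition for
this conclusion. It holds whenever
$\liminf_{r\to\infty}r^{-1}\log T(r,w)<\log\lambda$, where
$\lambda=1.4250\ldots$ is the largest root of $t^8-t^7-t^5+t^4-t^3-t+1$,
and it can fail in the case of equality. For equations with rational
coefficients the optimal constant is the real root $1.4655\ldots$ of
$t^3-t^2-1$.
\end{abstract}

\maketitle

\section{Introduction}

The Painlev\'e differential equations were discovered by restricting the
singularities that solutions may have. For difference equations, Ablowitz,
Halburd and Herbst \cite{AHH} proposed restricting the growth of meromorphic
solutions instead. One of their test cases was
\begin{equation}\label{start}
\wu+\wdn=R(z,w),
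\end{equation}
where $\wu=w(z+1)$, $\wdn=w(z-1)$ and $R$ is rational in $w$. Halburd and
Korhonen \cite{HK} then proved that one admissible solution of finite order
forces \eqref{start} into a list of linear and difference Painlev\'e
equations, unless that solution satisfies a difference Riccati equation.

The growth hypothesis has since been weakened. Halburd, Korhonen and Tohge
\cite[Theorem 5.2]{HKT} obtained the same list for solutions of hyper-order
less than one. Zheng and Korhonen \cite{ZK}, and Korhonen, Tohge, Zhang and
Zheng \cite{KTZZ}, extended the main tool, the lemma on the logarithmic
difference, to functions of minimal hyper-type. All these hypotheses imply
that the \emph{lower hyper-type}
\[
\tau(w):=\liminf_{r\to\infty}\frac{\log T(r,w)}{r}
\]
is zero. The lemma cannot be extended to positive hyper-type, since
$m(r,\overline f/f)=(e-1)T(r,f)$ for $f=\exp(e^z)$.

Other tests for integrability are singularity confinement \cite{GRP} and the
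vanishing of the algebraic entropy \cite{BV}. Singularities may be confined
later than the first opportunity, and this typically gives positive entropy
\cite{HV,MWGR}. Halburd \cite{Hal} showed how to read off degree growth from
singularity patterns, and Ramani, Grammaticos, Willox and Mase \cite{RGWM}
turned this into a quick way of computing the entropy. These computations
concern generic initial data. An individual meromorphic solution may have
singularities of any multiplicity, and it may satisfy a first-order equation.

In this paper we show that the classification in \cite{HK} survives up to an
explicit positive value of $\tau(w)$, and no further. We call a non-rational
meromorphic solution $w$ of \eqref{start} \emph{admissible} if each
coefficient $a$ of $R$ satisfies $T(r,a)=o(T(r,w))$ outside a set of
$r$-values of linear density zero. This includes the solutions that are
admissible in the sense of \cite{HK}. We write $\cK$ for the field generated
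by $\C(z)$ and the integer shifts of the coefficients. Let
$\lambda_2=1.4250\ldots$ be the largest real root of
$t^8-t^7-t^5+t^4-t^3-t+1$.

\begin{theorem}\label{main}
Let $R(z,w)$ be rational and irreducible in $w$ and meromorphic in $z$.
Suppose that \eqref{start} has an admissible meromorphic solution $w$ with
\[
\tau(w)<\log\lambda_2=0.3541\ldots .
\]
Then, after a substitution $w\to\eta w+\zeta$ with $\eta,\zeta\in\cK$ and
$\eta\ne0$, either $w$ satisfies a difference Riccati equation
\begin{equation}\label{riccati}
\wu=\frac{\overline p\,w+q}{w+p},
\end{equation}
or \eqref{start} is one of the following equations, with irreducible right
side:
\begin{align}
\wu+w+\wdn&=\frac{\pi_1z+\pi_2}{w}+\kappa_1,\label{p1a}\\
\wu-w+\wdn&=\frac{\pi_1z+\pi_2}{w}+\omega,\label{p1b}\\
\wu+\wdn&=\frac{\pi_1z+\pi_3}{w}+\pi_2,\label{p1c}\\
\wu+\wdn&=\frac{\pi_1z+\kappa_1}{w}+\frac{\pi_2}{w^2},\label{p1d}\\
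\wu+\wdn&=\frac{(\pi_1z+\kappa_1)w+\pi_2}{\kappa_2-w^2},\label{p2}\\
\wu w+w\wdn&=p,\label{almostlinear}\\
\wu+\wdn&=pw+q.\label{linear}
\end{align}
All coefficients lie in $\cK$, the functions $\pi_k,\kappa_k$ have period
$k$, and $\overline\omega=-\omega$. The statement becomes false if
$\log\lambda_2$ is replaced by any larger number.
\end{theorem}

This is the list of \cite{HK}. There $\omega$ is written as
$(-1)^z\kappa_1$, and \eqref{p2} appears in the two forms $\kappa_2=1$ and
$\kappa_2=(-1)^z$. By keeping $\kappa_2$ we avoid dividing by its square
root, which may be branched. If $\log T(r,w)=O(r)$, then all elements of
$\cK$ are small with respect to $w$; see Section~\ref{basic}.

We can also identify the equations that enter first when the threshold is
passed. For $k\ge1$ put
\[
A_k(t)=(t+t^3)\sum_{i=0}^{k-1}t^{4i},\qquad B_k(t)=\sum_{i=0}^{k}t^{4i},
\qquad \chi_k=B_k-A_k .
\]
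For $k\geq2$ let $\lambda_k$ be the largest real root of $\chi_k$, which
agrees with the definition of $\lambda_2$ above. These numbers increase to
the real root $\lambda_\infty=1.4655\ldots$ of $t^3-t^2-1$
(Lemma~\ref{salem}). Let $\chi_k[a]$ be the function obtained by replacing
each power $t^j$ in $\chi_k$ by $a(z+j)$. The \emph{index} of $a$ is the
least $k\ge1$ with $\chi_k[a]=0$, and is $\infty$ if there is no such $k$.
Since $\chi_1=(1-t)(1-t^3)$, index one means that $a=\pi_1z+\pi_3$.

\begin{theorem}\label{refined}
Let $w$ be an admissible meromorphic solution of \eqref{start} with
$\tau(w)<\log\frac32$. Then either the conclusion of Theorem~\ref{main}
holds, or a substitution $w\to w+\zeta$ with $\zeta\in\cK$ gives
\begin{equation}\label{late}
\wu+\wdn=\pi_2+\frac aw,\qquad \pi_2\ne0,
\end{equation}
where $a$ has index $k\in\{2,3,\ldots,\infty\}$. Every admissible solution of
such an equation \eqref{late} satisfies $\tau(w)\ge\log\lambda_k$.
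\end{theorem}

\begin{theorem}\label{sharp}
Let $a(z)=\lambda_k^z/40$ if $2\le k<\infty$, and let $a(z)=1/(40z^2)$ if
$k=\infty$. Then $a$ has index $k$, and the equation
\begin{equation}\label{extremal}
\wu+\wdn=2+\frac aw
\end{equation}
has an admissible meromorphic solution with
$\lim_{r\to\infty}r^{-1}\log T(r,w)=\log\lambda_k$. The conclusion of
Theorem~\ref{main} fails for this solution.
\end{theorem}

Theorem~\ref{main} follows from these two theorems. A non-zero rational
function $a$ cannot have finite index $k\geq2$, because
$\chi_k[a]/a\to\chi_k(1)=1-k$ as $z\to\infty$. So we also have the following.

\begin{corollary}\label{rational}
If $R$ is rational in both variables, then the conclusion of
Theorem~\ref{main} holds for every non-rational meromorphic solution with
$\tau(w)<\log\lambda_\infty=0.3822\ldots$. This constant is best possible.
\end{corollary}

The idea of grouping the singular values of a solution with nearby poles is
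taken from \cite{HK}, as is the auxiliary function $U$ in
Section~\ref{sec:ric}. Equation \eqref{late} is a standard example in the
study of degree growth (see, for instance, \cite{GRCW}). The $\lambda_k$ are
the dynamical degrees that the method of \cite{Hal,RGWM} assigns to its late
confinements, and we claim no novelty for the numbers themselves.

Our proof differs from that of \cite{HK} in two ways. First, we analyse
singularities at the valuations of the field generated by the solution, and
not at points of the plane. The resulting inequalities pass to the full
characteristic function, so no estimate for proximity functions is needed.
This is close in spirit to the use of all absolute values of a number field
in \cite{AH,HK3}. Second, we count the members of each group with weights
that depend on their positions, which is what produces the exact constants.

\section{Tools from Nevanlinna theory}

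\subsection{Basic definitions and notation}\label{basic}

We use the standard notation and elementary properties of $T(r,f)$, for which
see \cite{Hay}. For a meromorphic function $f$ we write $f_n(z)=f(z+n)$. This
convention does not apply to the symbols $\pi_k$ and $\kappa_k$. We need two
known facts. The first is the shift estimate \cite[Sections 1 and 2]{ZK}
\begin{equation}\label{shift}
T(r,f_n)\le(1+o(1))\,T(r+|n|,f)+O(1).
\end{equation}
The second is the Valiron--Mohon'ko theorem \cite[Theorem 2.2.5]{Lai}. If
$\Phi(x)$ is an irreducible rational function with meromorphic coefficients
$c$, then
\begin{equation}\label{vm}
T(r,\Phi(f))=(\deg\Phi)\,T(r,f)+O\Big(1+\sum_cT(r,c)\Big).
\end{equation}

Fix an admissible solution $w$ of \eqref{start}. We denote by $S^*(r)$ any
quantity which, for some $k\geq0$, is $o(T(r+k,w))$ outside a set of density
zero. Such quantities can be added, and \eqref{shift} shows that
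$T(r,c)=S^*(r)$ for every $c\in\cK$.

If $\log T(r,w)=O(r)$, then
$\int_1^{\rho}\log\big(T(r+k,w)/T(r,w)\big)\,dr=O(\rho)$. Hence the set on
which this quotient exceeds $M$ has upper density $O(1/\log M)$, and so
$S^*(r)=o(T(r,w))$ outside a set of density zero. This justifies the remark
after Theorem~\ref{main}. It is not needed in the proofs.

\subsection{Nevanlinna theory and difference equations}

\begin{lemma}\label{growth}
Let $0<\varepsilon<1$ and $M\ge1$. If
$T(r,w)\le\varepsilon T(r+M,w)+S^*(r)$, then
$\tau(w)\ge M^{-1}\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
Fix $\nu$ with $1<\nu<\varepsilon^{-1/M}$. There are $k\ge1$ and a set $E$
of density zero such that the error term is less than
$(1-\varepsilon\nu^M)\nu^{-k}T(r+k,w)$ for $r\notin E$. For each such $r$ we
therefore have
\[
T(r+\ell(r),w)\ge\nu^{\ell(r)}T(r,w)\quad\text{for some }\ell(r)\in\{M,k\}.
\]
Take a large $r_0\notin E$. Given $r_i$, choose $r_{i+1}$ in
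$[r_i+\ell(r_i),\infty)\setminus E$ within $2^{-i}$ of the infimum of this
set. Since $E$ has density zero, $\sum_{j<i}\ell(r_j)\sim r_i$ and
$r_{i+1}\sim r_i$. Thus $\log T(r_i,w)\ge(1+o(1))r_i\log\nu$, and
$\tau(w)\ge\log\nu$ because $T(r,w)$ is increasing.
\end{proof}

We are proving lower bounds for $\tau(w)$, so we may assume that
$\tau(w)<\infty$. Then $T(r,w)\neq S^*(r)$ by Lemma~\ref{growth}, and $w$ is
transcendental over $\cK$ by \eqref{vm}. If $\deg_wR\ge3$, then
\eqref{start}, \eqref{shift} and \eqref{vm} give
$3T(r,w)\le2T(r+1,w)+S^*(r)$, and hence $\tau(w)\ge\log\frac32$. From now on
$\deg_wR\le2$.

The field $\cL=\cK(w_0,w_1)$ contains every $w_n$, by \eqref{start}. We make
no assumption on whether $w_0$ and $w_1$ are algebraically independent over
$\cK$. By a \emph{valuation} we mean a discrete valuation $v:\cL^*\to\Z$
that vanishes on $\cK^*$. We put
\[
v^-(f)=\max\{0,-v(f)\},\qquad v^+(f)=v^-(1/f),\qquad
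\fm^s=\{f:v(f)\ge s\}.
\]
An element $f$ is \emph{finite} if $v(f)\ge0$ and a \emph{unit} if $v(f)=0$.
We write $f\equiv g$ for congruence modulo $\fm$. Two congruent elements of
$\cK$ are equal.

The next lemma is a form of the valuative criterion for integral dependence,
familiar from the theory of heights.

\begin{lemma}\label{transfer}
Let $\mathcal F$ and $\mathcal G$ be finite families in $\cL^*$, repetitions
being allowed. Suppose that
$\sum_{g\in\mathcal G}v^-(g)\le\sum_{f\in\mathcal F}v^-(f)$ for every
valuation $v$. Then there are a finite family $\mathcal C$ in $\cK$ and a
constant $C$ such that
\[
\sum_{g\in\mathcal G}T(r,g_m)\le\sum_{f\in\mathcal F}T(r,f_m)
+\sum_{c\in\mathcal C}T(r,c_m)+C
\]
for all $r\ge1$ and all $m\in\Z$.
\end{lemma}

\begin{proof}
Let $F$ run over the products of subfamilies of $\mathcal F$, including the
empty product $1$. Let $G$ be the product of a subfamily of $\mathcal G$. By
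hypothesis, for each $v$ there is an $F$ with $v(F/G)\le0$.

We claim that the quotients $F/G$ generate the unit ideal of the
$\cK$-algebra that they generate. Otherwise they lie in a maximal ideal, and
the localization at this ideal is a Noetherian local domain which is not a
field. Such a domain is dominated by a discrete valuation ring of any given
finitely generated extension of its fraction field \cite[Tag 00PH]{Stacks}.
This gives a valuation of $\cL$ with $v(F/G)>0$ for all $F$, a
contradiction.

Hence $1=\sum c\,Q$, a finite sum in which $c\in\cK$ and each $Q$ is a
monomial of positive degree in the quotients $F/G$. Consider a point at which
all the functions involved are finite and non-zero, and put
$\rho=\max_F|F/G|$. Either $\rho\ge1$ or $1\le\rho\sum|c|$, so
\[
\log|G|\le\max_F\log|F|+\log^+\sum|c|.
\]
Let $\mathcal C$ consist of the coefficients $c$ for all choices of $G$.
Taking the maximum over $G$ gives
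\[
\sum_{g\in\mathcal G}\log^+|g|\le\sum_{f\in\mathcal F}\log^+|f|
+\sum_{c\in\mathcal C}\log^+|c|+C .
\]
The same argument applies to the non-archimedean absolute value
$\exp(-\operatorname{ord}_z)$ at any point $z$. It gives the same inequality
for pole orders, with $C=0$. Shift both inequalities by $m$, integrate and
add.
\end{proof}

By clearing denominators, we may also apply the lemma to sums with
non-negative rational coefficients.

\subsection{Weighted counting and the growth of solutions}

Let $\mu>1$. A \emph{block for $\mu$} is a pair $(A,B)$ of Laurent
polynomials in $t$ with non-negative coefficients such that
\[
A(t)>B(t)\qquad\text{for }1/\mu\le t\le\mu .
\]
In the applications $A$ records the positions of some poles, and $B$ records
the positions of the singular values grouped with them. The translates
$(t^mA,t^mB)$ and the mirror image $(A(1/t),B(1/t))$ of a block are again
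blocks.

\begin{theorem}\label{count}
Let $f\in\cL$ satisfy $w\in\cK(f_{-1},f_0)$. Let
$g^{(i)}=\Phi^{(i)}(f)$, where $\Phi^{(i)}\in\cK(x)$, be finitely many
non-zero functions, and let $\gamma_i$ be positive rational numbers with
$\sum_i\gamma_i\deg\Phi^{(i)}=1$. For a valuation $v$ put
\[
X_n=v^-(f_n),\qquad Y_n=\sum_i\gamma_i\,v^-(g^{(i)}_n).
\]
Suppose that there is a finite set of blocks for $\mu$ with the following
property. For every $v$, some family $(A,B)$ of translates of these blocks
satisfies
\begin{equation}\label{cover}
\sum A\le\sum_{n\in\Z}X_nt^n,\qquad \sum B\ge\sum_{n\in\Z}Y_nt^n
\end{equation}
coefficientwise. Then $\tau(w)\ge\log\mu$.
\end{theorem}

\begin{proof}
Choose $d\geq1$ such that all exponents in the finitely many blocks lie in
$[-d,d]$. Choose $\delta>0$ such that $B\le(1-2\delta)A$ on $[1/\mu,\mu]$
for each of them. Let
\[
\psi(x)=\sqrt{x^2+M^2},\qquad \phi(n)=\mu^{-\psi(n)}.
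\]
Since $|\psi'|<1$ and $0<\psi''\le1/M$, the number $t_m=\mu^{-\psi'(m)}$
lies in $[1/\mu,\mu]$, and
\[
\phi(m+j)=\phi(m)\,t_m^{\,j}\,\big(1+O(1/M)\big)
\]
uniformly for $m\in\Z$ and $|j|\le d$. Let $\langle A\rangle$ denote the
result of replacing each $t^n$ in $A$ by $\phi(n)$. For large $M$, every
translate of the given blocks satisfies
\begin{equation}\label{gain}
\langle B\rangle\le(1-\delta)\langle A\rangle .
\end{equation}
There is room in this estimate to replace the $\phi(n)$ by slightly smaller
rational numbers, and we do so. Note that $\phi(n)\le\mu^{-|n|}$.

Let $N\ge1$. Sum \eqref{gain} over those members of the family in
\eqref{cover} for which $B$ has an exponent in $[-N,N]$. This gives
\[
\sum_{|n|\le N}\phi(n)Y_n\le(1-\delta)\sum_{|n|\le N+2d}\phi(n)X_n
\]
for every $v$. Put $h_n=T(r,f_n)$. By Lemma~\ref{transfer} and \eqref{vm},
the same inequality holds with $h_n$ in place of both $X_n$ and $Y_n$, up to
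an error $S^*(r)$. Therefore
\[
\delta\sum_{|n|\le N}\phi(n)h_n\le
\mu^{-N}\sum_{N<|n|\le N+2d}h_n+S^*(r).
\]
Now $f\in\cK(w_0,w_1)$ and $w\in\cK(f_{-1},f_0)$. So there is a constant
$C_0$, independent of $n$, such that
\[
h_n\le C_0T(r+|n|+1,w)+S^*(r),\qquad T(r,w)\le C_0(h_{-1}+h_0)+S^*(r).
\]
It follows that
\[
T(r,w)\le C_1\mu^{-N}T(r+N+2d+1,w)+S^*(r),
\]
with $C_1$ independent of $N$. Apply Lemma~\ref{growth} and let
$N\to\infty$.
\end{proof}

Table~\ref{blocks} lists the basic blocks for $\mu=\frac32$. Throughout,
$\xi=t+1/t$, so that $2\le\xi\le\frac{13}6$ when $\frac23\le t\le\frac32$.
Each expression in the third column is a monotone function of $t$ or of $\xi$
on this range, and the last column is its value at the appropriate endpoint.

\begin{table}[ht]
\caption{Blocks for $\mu=3/2$.}\label{blocks}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c}
 &(A,B)&A-B,\text{ up to a power of }t&\text{minimum}\\ \hline
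\text{(i)}&(1,\ \frac47t)&1-\frac47t&1/7\\
\text{(ii)}&(t+t^3,\ \frac47(1+t^2+t^4))&\xi-\frac47(\xi^2-1)&1/18\\
\text{(iii)}&(t,\ \frac37(1+t^2))&1-\frac37\xi&1/14\\
\text{(iv)}&(t+t^2,\ 1)&t+t^2-1&1/9\\
\text{(v)}&(t+t^2+t^3,\ 1+t^4)&3+\xi-\xi^2&17/36\\
\text{(vi)}&(t+t^2+t^4+t^5,\ 1+t^3+t^6)&-\xi^3+\xi^2+4\xi-3&41/216\\
\text{(vii)}&(t+t^3+t^5,\ 1)&t+t^3+t^5-1&23/243\\
\text{(viii)}&(t+t^3+t^5,\ 1+t^6)&-\xi^3+\xi^2+3\xi-1&5/216\\
\text{(ix)}&(2t,\ 1)&2t-1&1/3
\end{array}
\]
\end{table}

The remaining blocks come from the polynomials $\chi_k$. The argument in the
next lemma is due to Salem \cite{Sal}.

\begin{lemma}\label{salem}
For $2\le k<\infty$, the only zeros of $\chi_k$ off the unit circle are the
simple zeros $\lambda_k>1$ and $1/\lambda_k$. We have $\chi_k<0$ on
$(1/\lambda_k,\lambda_k)$, and $\lambda_k$ increases strictly to
$\lambda_\infty$.
\end{lemma}

\begin{proof}
Put $\Pi=t^3-t^2-1$ and $\Pi^*=1-t-t^3$. Then
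\begin{equation}\label{salemid}
(t^4-1)\chi_k=t^{4k+1}\Pi-\Pi^* .
\end{equation}
The polynomial $\Pi$ has two zeros in the open unit disc, and
$|\Pi|=|\Pi^*|\ne0$ on the unit circle. By Rouch\'e's theorem,
$t^{4k+1}\Pi-\theta\Pi^*$ has exactly one zero outside the unit circle when
$0<\theta<1$. Letting $\theta\to1$, we see that $\chi_k$ has at most one.
Since $\chi_k$ is monic and reciprocal and $\chi_k(1)=1-k<0$, the assertions
about the zeros and the sign follow.

By \eqref{salemid}, $\chi_k(\lambda_\infty)>0$, so
$\lambda_k<\lambda_\infty$. Hence
$\chi_{k+1}(\lambda_k)=\lambda_k^{4k+1}\Pi(\lambda_k)<0$ and
$\lambda_{k+1}>\lambda_k$. Finally, $\chi_k(t)\to-\infty$ for each fixed
$t\in(1,\lambda_\infty)$.
\end{proof}

Thus $(A_k,B_k)$ is a block for every $\mu<\lambda_k$. Also $(t+t^3,1)$ is a
block for every $\mu<\lambda_\infty$.

\section{Analysis of solutions near singularities}\label{sing}

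In this section we prove Theorem~\ref{refined}, treating each possible form
of $R$ in turn. A substitution $w\to w+\zeta$ with $\zeta\in\cK$ changes
neither $\cK$ nor $\cL$, and we keep the letter $w$ for the new unknown.
Theorem~\ref{count} is applied with $f=w$, except in Section~\ref{sec:ric}.
The conditions on the coefficients that we meet are identities in $\cK$, so
they are invariant under shifts. We may therefore place a singularity pattern
at any convenient position.

\medskip
\noindent\textit{Notation.} Fix a valuation $v$, let $R_n(x)=R(z+n,x)$, and
put
\[
P_n=v^-(w_n),\qquad Z_n=v^+(w_n),\qquad D_n=v^-(R_n(w_n)).
\]
By \eqref{start}, the largest of $P_{n-1}$, $P_{n+1}$ and $D_n$ is attained
at least twice. We deal with multiplicities by slicing them into
\emph{levels} $\ell=1,2,\ldots$.

A \emph{run} of level $\ell$ is a maximal arithmetic progression of
difference $2$ in $\{n:P_n\ge\ell\}$. Its \emph{sites} are the integers
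$n\pm1$ with $n$ in the run. A run is \emph{short} if it has one element, and
\emph{long} otherwise. We use three immediate consequences of these
definitions.
\begin{itemize}
\item Each $n$ is an element of exactly $P_n$ runs, counting all levels.
\item If $D_n\ge\ell$, then $n$ is a site of exactly one run of level $\ell$.
\item If $n$ is the first element of a run, then $D_{n-1}=P_n$. If it is the
last, then $D_{n+1}=P_n$.
\end{itemize}

The \emph{standard grouping} of a long run is as follows. If the run is
finite, its first two elements form one group with their three sites, and
each later element is paired with the site on its right. If the run has no
last element, each element is paired with the site on its left. If it has a
last element but no first, each element is paired with the site on its right.
Every element and every site is used exactly once. If each site has weight at
most $\frac47$, the groups are covered by blocks (i) and (ii) and their
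mirror images.

\subsection{The Difference Painlev\'e II Equation}\label{sec:p2}

Suppose that the denominator of $R$ has two distinct roots. After a
translation,
\begin{equation}\label{tworoots}
\wu+\wdn=c+\frac{bw+a}{w^2-\Delta},\qquad \Delta\ne0,\quad a^2\ne b^2\Delta .
\end{equation}
Consider the following system for $x_+$ and $x_-$ in an algebraic closure of
$\cK$:
\begin{equation}\label{system}
x_\pm^2=\Delta_{\pm1},\qquad x_++x_-=c_0,\qquad
b_1-2b_0+b_{-1}+\frac{a_1}{x_+}+\frac{a_{-1}}{x_-}=0 .
\end{equation}

\begin{lemma}\label{short}
If $\{0\}$ is a short run, then \eqref{system} has a solution with
$w_{\pm1}\equiv x_\pm$, for an extension of $v$ to $\cL(x_+,x_-)$.
\end{lemma}

\begin{proof}
Put $s=P_0$. Then $D_{\pm1}=s>P_{\pm2}$. Extend $v$ to the field obtained by
adjoining the square roots of $\Delta_{\pm1}$. For suitable square roots
$x_\pm$, the differences $\epsilon_\pm=w_{\pm1}-x_\pm$ satisfy
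$v(\epsilon_\pm)=s$. Multiply the equations
$w_0+w_{\pm2}=R_{\pm1}(w_{\pm1})$ by $\epsilon_\pm$. Since
$w_{\pm2}\epsilon_\pm\equiv0$, we obtain
\begin{equation}\label{residue}
w_0\epsilon_\pm\equiv\frac{b_{\pm1}}2+\frac{a_{\pm1}}{2x_\pm}.
\end{equation}
The equation $w_1+w_{-1}=R_0(w_0)$ gives first $x_++x_-=c_0$, and then
$w_0(\epsilon_++\epsilon_-)\equiv b_0$. Together with \eqref{residue}, this
is the last equation in \eqref{system}.
\end{proof}

The system \eqref{system} has at most two solutions. The shift extends to an
automorphism of the algebraic closure, so the corresponding system at any
other position has the same number of solutions.

\smallskip
\noindent\textit{No solution.} There are no short runs. Take $Y_n=D_n/2$.
The standard grouping gives \eqref{cover}, so $\tau(w)\ge\log\frac32$.

\smallskip
\noindent\textit{Two solutions.} They have the form $(x_-,x_+)=(x,c-x)$ and
$(-x,c+x)$, where $x\ne0$. From $(c-x)^2=(c+x)^2$ we get $c=0$, and then
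$\Delta_1=\Delta_{-1}$. The last equation in \eqref{system} holds for both
signs of $x$, so $b_1-2b_0+b_{-1}=0$ and $a_1=a_{-1}$. Thus
\eqref{tworoots} is \eqref{p2}.

\smallskip
\noindent\textit{One solution.} It is fixed by every automorphism over $\cK$,
so $x_\pm\in\cK$. Define $p\in\cK$ by $p_{-1}=x_-$. Then $p^2=\Delta$ and
$x_+=\pm p_1$. By Lemma~\ref{short},
\begin{equation}\label{entry}
w_{n-1}\equiv p_{n-1}\quad\text{for every short run }\{n\}.
\end{equation}
If $x_+=p_1$, then also $w_{n+1}\equiv p_{n+1}$ for every short run $\{n\}$.
In this case take
\[
Y_n=\tfrac37v^+(w_n-p_n)+\tfrac47v^+(w_n+p_n).
\]
Then $Y_n=\frac37D_n$ at the sites of short runs, and $Y_n\le\frac47D_n$
everywhere. Block (iii) for the short runs and the standard grouping for the
long runs give \eqref{cover}. Hence $\tau(w)\ge\log\frac32$. The case
$x_+=-p_1$ remains.

\subsection{The Difference Riccati Equation}\label{sec:ric}

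In the remaining case $c=p_{-1}-p_1$, and \eqref{tworoots} can be written as
\begin{equation}\label{split}
(w_1+p_1)+(w_{-1}-p_{-1})=\frac{\alpha}{w-p}+\frac{\beta}{w+p},
\end{equation}
with non-zero $\alpha,\beta\in\cK$. Put
\[
U=(w-p)(w_1+p_1),\qquad G=U+U_{-1}-\alpha-\beta .
\]
Then \eqref{split} says that $(U-\alpha)(w+p)+(U_{-1}-\beta)(w-p)=0$. This is
equivalent to each of
\begin{equation}\label{recover}
G\,(w-p)=-2p\,(U-\alpha),\qquad G\,(w+p)=2p\,(U_{-1}-\beta).
\end{equation}

If $U=\alpha$, then $w$ satisfies \eqref{riccati}, with $-p$ in place of $p$.
Suppose that $U\ne\alpha$. Then $G\ne0$ and $w\in\cK(U_{-1},U_0)$. Multiply
the first equation in \eqref{recover} by the shift of the second to get
\begin{equation}\label{Ueq}
G\,G_1\,U=-4pp_1(U-\alpha)(U-\beta_1).
\end{equation}
We apply Theorem~\ref{count} with $f=U$, $X_n=v^-(U_n)$ and $Y_n=v^+(U_n)$.
By \eqref{Ueq},
\begin{equation}\label{Uval}
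v(G_n)+v(G_{n+1})=-(X_n+Y_n)\qquad\text{whenever }X_n+Y_n>0 .
\end{equation}

A \emph{string} of level $\ell$ is a maximal set of consecutive integers in
$\{n:X_n\ge\ell\}$. If $X_n>0$, then $\max\{X_{n-1},X_{n+1}\}\ge X_n$, since
otherwise the left side of \eqref{Uval} would be $-2X_n$. So every string has
at least two elements. If $Y_n>0$, then $v(G_n)\ge-X_{n-1}$ and
$v(G_{n+1})\ge-X_{n+1}$, so that
\[
Y_n\le X_{n-1}+X_{n+1}.
\]
The right side is the number of strings, of all levels, that are adjacent to
$n$. It is therefore enough to group each string with one unit of $Y$ at each
adjacent position where $Y$ is positive.

\begin{lemma}\label{nostring}
No string with exactly two elements has $Y>0$ at both adjacent positions.
\end{lemma}

\begin{proof}
Suppose that $\{1,2\}$ is a string and that $Y_0,Y_3>0$. Then $X_0=X_3=0$,
and so $X_1$ and $X_2$ have a common value $s>0$. Hence
$v(G_1)=v(G_3)=-s$, and $v(G_2)=0$ by \eqref{Uval}. Now \eqref{recover} gives
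\[
v(w_1+p_1)=s,\qquad v(w_2-p_2)=-s,\qquad v(w_3-p_3)=s .
\]
Also $w_0-p_0=U_0/(w_1+p_1)$ and $w_4+p_4=U_3/(w_3-p_3)$, so $P_0,P_4<s$.
Thus $\{2\}$ is a short run of level $s$ with $w_1\equiv-p_1$. This
contradicts \eqref{entry}.
\end{proof}

For strings with two elements we may therefore use block (iv) or its mirror
image. For strings with three elements we use block (v). For longer strings
we use block (iv) or its mirror image at each end. This gives \eqref{cover},
and $\tau(w)\ge\log\frac32$.

\subsection{The Difference Painlev\'e I Equation}

We next suppose that the denominator of $R$ is constant or has a double root.

\subsection*{Polynomial right side}
If the degree is at most one, the equation is \eqref{linear}. Suppose that
the degree is two. For each $n$ with $P_n>0$ we have $D_n=2P_n$, so we can
choose $n'\in\{n-1,n+1\}$ with $P_{n'}\ge2P_n$. The map $n\mapsto n'$ is
injective. Indeed, if both neighbours of $m$ chose $m$, then neither of them
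could serve as $m'$. Take $Y_n=P_n$, and for each $n$ use $P_n$ copies of
$(2t^{n'},t^n)$. This is a translate of block (ix) or of its mirror image, so
$\tau(w)\ge\log\frac32$.

\subsection*{A double root}
After a translation,
\begin{equation}\label{double}
\wu+\wdn=c+\frac bw+\frac a{w^2},\qquad a\ne0 .
\end{equation}
Take $Y_n=Z_n=D_n/2$.

\begin{lemma}\label{partial}
Suppose that \eqref{double} is not of the form \eqref{p1d}, and let $\{n\}$
be a short run of level $\ell$. Then $\ell-P_n/2$ is a positive integer, and
$n$ belongs to a long run of level $\ell-P_n/2$.
\end{lemma}

\begin{proof}
Take $n=0$. Since $D_{\pm1}=P_0$, we have $P_0=2s$, where $s=Z_1=Z_{-1}$.
The equation at $0$ gives $c=0$. Put $\epsilon=w_{-1}$. As $P_{-2}<2s$, the
equation at $-1$ gives $w_0\epsilon^2\equiv a_{-1}$. Hence
\[
w_1=-\epsilon+\frac{b_0}{w_0}+\frac{a_0}{w_0^2}=-\epsilon(1-\theta\epsilon),
\qquad\text{where }\theta\equiv\frac{b_0}{a_{-1}} .
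\]
Subtracting the equations at $1$ and $-1$, we find that
\[
w_2-w_{-2}=\frac{a_1-a_{-1}}{\epsilon^2}
+\frac{2a_1\theta-b_1-b_{-1}}{\epsilon}+\text{a finite term}.
\]
Since $P_{\pm2}<2s$, it follows that $a_1=a_{-1}$. The equation is not
\eqref{p1d}, so $2b_0\ne b_1+b_{-1}$. Therefore $v(w_2-w_{-2})=-s$ and
$\max\{P_2,P_{-2}\}\ge s$. Thus $s<\ell\le2s$, and at the level
$\ell-s\le s$ the run through $0$ is long.
\end{proof}

Suppose that \eqref{double} is not \eqref{p1d}. Apply the standard grouping
to the long runs. Then attach each short run, with its two sites, to the
element of a long run given by Lemma~\ref{partial}. Each element of a long
run receives at most one short run. Up to translation and reflection, the
resulting pairs are
\[
(1,\tfrac12t),\qquad (2,\tfrac12t+\tfrac12\xi),\qquad
\big(\xi+H,\ \tfrac12(\xi^2-1)+\tfrac12\xi H\big),
\]
where $H\in\{0,t,1/t,\xi\}$. For $\frac23\le t\le\frac32$, the differences
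$A-B$ are at least $\frac14$, $\frac16$ and
$\frac12+2\xi-\xi^2\ge\frac5{36}$, respectively. So these pairs are blocks,
and $\tau(w)\ge\log\frac32$.

\subsection{The first-degree case, and related equations}

Finally, suppose that the denominator of $R$ has degree one. After a
translation,
\begin{equation}\label{simple}
\wu+\wdn=cw+b+\frac aw,\qquad a\ne0 .
\end{equation}
Take $Y_n=Z_n$. The products $y_n=w_nw_{n+1}$ satisfy
\begin{equation}\label{yeq}
y_n+y_{n-1}=c_nw_n^2+b_nw_n+a_n .
\end{equation}
A \emph{zero of level $\ell$} is an integer $n$ with $Z_n\ge\ell$.

\subsection*{Equation \eqref{simple} with $c\ne0$}
Here $D_n=P_n+Z_n$. We use strings as in Section~\ref{sec:ric}, now with
$X_n=P_n$. Fix a level $\ell$. Every string has at least two elements, and
every zero is adjacent to a string. Join each zero to the strings adjacent to
it. The components of the resulting graph are paths in which zeros and
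strings alternate.

Unless a component is finite and has zeros at both ends, its zeros can be
matched with distinct adjacent strings. We then use block (iv) and its mirror
image. Now consider a finite component with zeros at both ends. If one of its
strings has at least three elements, that string takes both adjacent zeros,
by block (v) or by block (iv) and its mirror image. If all its strings have
two elements and there are at least two of them, the first two strings take
their three zeros, by block (vi). In both cases the remaining zeros can be
matched with distinct remaining strings.

So $\tau(w)\ge\log\frac32$, unless for some $v$ and $\ell$ a component
consists of one string of two elements and two zeros. After a shift this
means that
\[
Z_0,\ P_1,\ P_2,\ Z_3\ge\ell,\qquad P_{-1},\ P_4<\ell .
\]
Then $y_{-1}\equiv y_3\equiv0$, and \eqref{yeq} gives $y_0\equiv a_0$ and
$y_2\equiv a_3$. The equations at $1$ and $2$ give $w_2/w_1\equiv c_1$ and
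$w_1/w_2\equiv c_2$. Hence $c_1c_2=1$, and the same two equations yield
\[
w_3=(c_2b_1+b_2)+c_2\Big(\frac{a_1}{w_1}-w_0\Big)+\frac{a_2}{w_2}.
\]
As $w_3\equiv0$, we have $c_2b_1+b_2=0$. Multiplying by $w_2$ then gives
$y_2\equiv a_1-a_0+a_2$. We have shown that
\[
cc_1=1,\qquad b_1=-c_1b,\qquad a_3-a_2-a_1+a_0=0 .
\]
The last relation means that $a=\pi_1z+\pi_2$.

If $c=1$, the equation is \eqref{p1b}. Otherwise substitute $w\to\eta w$ with
$\eta=1-c_1$. We have $\eta_1=\eta_{-1}=1-c$ and $c\eta=-\eta_1$, and both
$\eta\eta_1$ and $b/\eta_1$ have period one. So the new equation is
\eqref{p1a}.

\subsection*{Equation \eqref{simple} with $c=0$}
If $b=0$, the equation is \eqref{almostlinear}. Let $b\ne0$. Now $D_n=Z_n$.
By the \emph{zeros of a run} we mean those of its sites that are zeros of the
same level. Every zero belongs to exactly one run of its level, and the two
extreme sites of a finite run are zeros.

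At each element $n$ of a run we have $w_{n+1}+w_{n-1}\equiv b_n\ne0$. Suppose
that $0$ is a zero of a run containing $1$. Then $w_2\equiv b_1$, and if the
run also contains $3$, then $w_4\equiv b_3-b_1$. So the zeros of a run are at
least $4$ apart. They are at least $6$ apart if $b$ does not have period two.

\smallskip
\noindent\textit{The case where $b$ does not have period two.} In an infinite
run, choose a direction in which the run does not end, and group each zero
with the next three elements in that direction. This uses block (vii) or its
mirror image.

In a finite run, let the first two zeros be $0$ and $2g$, where $g\ge3$.
Group each later zero with the three elements on its left. If $g\ge6$, group
$0$ with the three elements on its right, and $2g$ with the three on its
left. If $g\in\{3,4,5\}$, use the pair
$(t+t^3+\cdots+t^{2g-1},\,1+t^{2g})$. This pair is symmetric, and for $t\le1$
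its difference $A-B$ is at least that of block (viii), so it is a block.
Hence $\tau(w)\ge\log\frac32$.

\smallskip
\noindent\textit{The case where $b$ has period two.} If $a$ has index one,
the equation is \eqref{p1c}. Otherwise it is \eqref{late}, and $a$ has index
$k\in\{2,3,\ldots,\infty\}$.

\begin{lemma}\label{pattern}
Suppose that a run of level $\ell$ has first element $1$. Put $s=P_1$ and
$e=s-\ell+1$. Then for $0\le i<k$ we have
\[
Z_{4i+4}\ge P_{4i+3}=P_{4i+1}=Z_{4i}\ge s,\qquad w_{4i+2}\equiv b_1,
\]
and
\[
y_{4i+3}\equiv a_{4i+4}-\chi_{i+1}[a],\qquad
y_{4i+4}\equiv\chi_{i+1}[a]\pmod{\fm^e}.
\]
\end{lemma}

\begin{proof}
Note that $1\le e\le s$. We have $Z_0=s$ and $P_{-1}\le\ell-1$, so
$y_{-1}\in\fm^e$. By \eqref{yeq}, $y_0\equiv a_0$ modulo $\fm^e$. Put
$\chi_0=1$. We assume inductively that $i<k$, that $Z_{4i}\ge s$, and that
$y_{4i}\equiv\chi_i[a]$ modulo $\fm^e$. To shorten the formulas, we omit $4i$
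from all subscripts in the next step.

Since $\chi_i[a]\ne0$, the element $y_0$ is a unit, and so $P_1=Z_0\ge s$.
Next, $w_2=b_1+a_1/w_1-w_0\equiv b_1$ is a unit. Hence $w_1+w_3$ is finite,
$P_3=P_1$, and $w_3/w_1\equiv-1$ modulo $\fm^s$. Since $b_3=b_1$,
\[
w_4=w_0+\frac{a_3}{w_3}-\frac{a_1}{w_1},
\]
and therefore
\[
y_3=a_3+(y_0-a_1)\frac{w_3}{w_1}\equiv a_1+a_3-y_0\pmod{\fm^s}.
\]
In particular $y_3$ is finite, so $Z_4\ge P_3\ge s$. By \eqref{yeq},
$y_4\equiv y_0-a_1-a_3+a_4$ modulo $\fm^s$. Restoring the subscripts and
using $\chi_{i+1}=\chi_i-t^{4i+1}-t^{4i+3}+t^{4i+4}$ completes the
induction.
\end{proof}

Let $1<\mu<\lambda_k$. In an infinite run, group each zero with the next two
elements in a fixed direction in which the run does not end. This uses the
block $(t+t^3,1)$ or its mirror image.

By Lemma~\ref{pattern}, finite runs occur only if $k<\infty$. After a shift,
a finite run begins with the elements $1,3,\ldots,4k-1$ and the zeros
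$0,4,\ldots,4k$. These form the block $(A_k,B_k)$. Each later zero is grouped
with the two elements on its left.

Theorem~\ref{count} gives $\tau(w)\ge\log\mu$. Letting $\mu\to\lambda_k$, we
obtain $\tau(w)\ge\log\lambda_k$. This completes the proof of
Theorem~\ref{refined}.\hfill$\Box$

\section{Solutions of extremal growth}

In this section we prove Theorem~\ref{sharp}. Write $\lambda=\lambda_k$.

If $k<\infty$, then $\chi_j[a]=\chi_j(\lambda)a$. This vanishes for $j=k$,
and it is non-zero for $j<k$ by Lemma~\ref{salem} and the factorization of
$\chi_1$. If $k=\infty$, then every $\chi_j[a]$ has a pole at the origin. So
$a$ has index $k$ in both cases.

\subsection{Construction of an admissible solution}

In the half-plane $\re z<\frac12$ we have
$\sum_{j\ge0}|a(z-1-2j)|\le\frac18$, and the series converges locally
uniformly. Consider the map that sends $u$ to
\[
\sum_{j\ge0}(-1)^j\frac{a(z-1-2j)}{1+u(z-1-2j)} .
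\]
It takes the set of holomorphic functions with $|u|\le\frac12$ in this
half-plane into itself, and its Lipschitz constant in the supremum norm is at
most $\frac12$. Let $u$ be its unique fixed point. Then $w=1+u$ satisfies
\eqref{extremal} for $\re z<-\frac12$, and the equation continues $w$
meromorphically to the whole plane. By construction,
\begin{equation}\label{bounded}
|w(z)-1|\le\tfrac12\qquad\text{for }\re z<\tfrac12 .
\end{equation}

Let $k=\infty$. Since $a$ has a pole at $0$, the solution has a pole at $1$.
Induction on $j\ge1$ in \eqref{extremal} shows that $w(2j)=2-w(2j-2)$ lies in
the disc $|x-1|\le\frac12$, and that $w$ has a pole at $2j+1$. So $w$ is not
rational, and it is admissible.

Let $k<\infty$. By uniqueness, $u$ has period $2\pi i/\log\lambda$. Hence
$w=F(\lambda^z)$, where $F$ is meromorphic in $\C$ by \eqref{bounded}, and
\[
F(\lambda x)+F(x/\lambda)=2+\frac{x}{40F(x)} .
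\]
Suppose that $F$ is rational, with $F(x)\sim Cx^m$ at infinity and $C\neq0$.
If $m\ge1$, the left side is unbounded at infinity and the right side is
bounded. If $m\le0$, the reverse is true. So $F$ is transcendental, and it
takes some finite value $\gamma$ at infinitely many points $x_j\ne0$. For
every $J$,
\[
N\Big(r,\frac1{w-\gamma}\Big)\ge\sum_{j=1}^JN\Big(r,\frac1{\lambda^z-x_j}\Big)
=(J+o(1))\,T(r,\lambda^z).
\]
Thus $w$ is admissible in this case too. In both cases
Theorem~\ref{refined} gives $\tau(w)\ge\log\lambda$.

\subsection{An upper bound for the characteristic}

Fix a valuation. We first show that a run of level $\ell$ with first element
$1$ is determined exactly. If $k=\infty$, then by Lemma~\ref{pattern} its
elements are $1,3,5,\ldots$ and its zeros are $0,4,8,\ldots$.

If $k<\infty$, then for $0\le i<k$,
\[
a_{4i+4}-\chi_{i+1}[a]=a\,(\lambda+\lambda^3-1)\sum_{j=0}^i\lambda^{4j}\ne0 .
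\]
So each $y_{4i+3}$ in Lemma~\ref{pattern} is a unit, and all the
multiplicities in that lemma are equal to $s$. Since $y_{4k}\in\fm^e$, we get
$v(w_{4k+1})\ge e-s=1-\ell$. Therefore the elements of the run are exactly
$1,3,\ldots,4k-1$, and its zeros are exactly $0,4,\ldots,4k$.

Put $A_\infty=t+t^3$, $B_\infty=1$ and $\chi_\infty=1-t-t^3$, and consider the
formal series
\[
\mathbf P=\sum_{n\ge1}P_nt^n,\qquad \mathbf Z=\sum_{n\ge1}Z_nt^n .
\]
By the description just given, a run whose first element is at least $2$
contributes nothing to $B_k\mathbf P-A_k\mathbf Z$. Any other run that
contributes to $\mathbf P$ or $\mathbf Z$ contains $0$ or $1$. There are at
most $P_0+P_1$ such runs, and each adds at most one to each coefficient of
$\mathbf P$ and of $\mathbf Z$. Writing $[t^n]$ for the coefficient of $t^n$,
and noting that $B_k(1)\le A_k(1)$, we conclude that
\begin{equation}\label{twosided}
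\big|[t^n](B_k\mathbf P-A_k\mathbf Z)\big|\le A_k(1)\,(P_0+P_1)
\end{equation}
for every $n$ and every valuation.

Fix $N\ge1$. Let $r\ge1$, let $m$ be an integer with
$-r-N-1\le m\le-N-1$, and put $h_n=T(r,w_{m+n})$. Apply
Lemma~\ref{transfer}, with the shift $m$, to the two inequalities contained
in \eqref{twosided}, for $1\le n\le N+1$. Two kinds of error term arise.
\begin{itemize}
\item By Jensen's formula and \eqref{bounded},
$T(r,1/w_{m+n})=h_n-\log|w(m+n)|=h_n+O(1)$.
\item Each of the finitely many functions $c\in\cK$ supplied by the lemma has
$T(r,c_m)=O(r)$, uniformly in $m$. To see this, write $c=G/H$, where $G$ and
$H$ are polynomials in $z$ and $\lambda^z$. Then $T(r,G_m)$ and $T(r,H_m)$
are $O(r)$. Also $\log|H(m)|\ge-O(|m|)$ for all but finitely many $m\le0$, so
Jensen's formula gives $T(r,1/H_m)=O(r)$.
\end{itemize}
With $\mathbf h=\sum_{n\ge1}h_nt^n$, we obtain
\[
\big|[t^n](\chi_k\mathbf h)\big|\le A_k(1)\,(h_0+h_1)+O(r),
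\qquad1\le n\le N+1,
\]
where the implied constant depends on $N$ but not on $m$ or $r$.

The function $1/\chi_k$ is holomorphic in $|t|<1/\lambda$. For finite $k$
this is Lemma~\ref{salem}, and for $k=\infty$ it holds because $|t+t^3|<1$
in that disc. Given $\mu>\lambda$, choose $\nu\in(\lambda,\mu)$. The Taylor
coefficients of $1/\chi_k$ are $O(\nu^n)$, and so
\[
h_N+h_{N+1}\le C\nu^N(h_0+h_1)+O(r),
\]
with $C$ independent of $N$. Now fix $N$ so large that $C\nu^N\le\mu^N$, and
write $\Theta(m)=T(r,w_m)+T(r,w_{m+1})$. We have proved that
\begin{equation}\label{step}
\Theta(m+N)\le\mu^N\Theta(m)+O(r)\qquad\text{for }-r-N-1\le m\le-N-1 .
\end{equation}

Let $j=\lceil r/N\rceil$. By \eqref{bounded}, the functions $w_{-jN-1}$ and
$w_{-jN}$ are bounded by $\frac32$ in $|z|\le r$, so
$\Theta(-jN-1)\le2\log\frac32$. Applying \eqref{step} $j$ times gives
\[
T(r,w)\le\Theta(-1)=O(r\mu^r).
\]
Since $\mu>\lambda$ was arbitrary, $r^{-1}\log T(r,w)\to\log\lambda$.

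\subsection{Failure of the classification}

We have $\tau(w)<\infty$, so $w$ is transcendental over $\cK$. Suppose that
$\wu$ is a M\"obius transform of $w$ with coefficients in $\cK$. If this
transform is affine, then so is $\wu+\wdn$, which contradicts
\eqref{extremal}. Otherwise $\wu=\alpha+\gamma/(w-\beta)$ with $\gamma\ne0$,
and
\[
\wu+\wdn=\alpha+\beta_{-1}+\frac{\gamma}{w-\beta}
+\frac{\gamma_{-1}}{w-\alpha_{-1}} .
\]
Comparing poles with those of $2+a/w$ gives $\alpha=\beta=0$, and then the
constant terms disagree. So $w$ satisfies no Riccati equation over $\cK$.

A substitution $w\to\eta w+\zeta$ preserves the form \eqref{start} only if
$\eta$ has period two. The new right side has degree one and a finite pole.
It can therefore appear in the list only if $\zeta=0$, in which case the
equation becomes
\[
\wu+\wdn=\frac2{\eta_1}+\frac{a}{\eta\eta_1w}.
\]
The only candidate for this equation is \eqref{p1c}. But $\eta\eta_1$ has
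period one, so $a/(\eta\eta_1)$ has index $k\ge2$, and the equation is not
\eqref{p1c}. This completes the proof of Theorem~\ref{sharp}, and with it the
proofs of Theorem~\ref{main} and Corollary~\ref{rational}.\hfill$\Box$

\section{Discussion}

For the class \eqref{start}, the distinction between finite and infinite
order is part of a much wider gap. Suppose that an equation cannot be reduced
to \eqref{p1a}--\eqref{linear}, and that an admissible solution does not
satisfy a Riccati equation. Then $T(r,w)\ge\mu^r$ for every $\mu<\lambda_2$
and all large $r$, with no exceptional set. With rational coefficients the
same is true for every $\mu<\lambda_\infty$. Neither constant can be
increased.

The equations closest to the threshold are the late confinements of the
Painlev\'e equation \eqref{p1c}. Each condition $\chi_k[a]=0$ with $k\geq2$
confines the singularities. For an equation of index $k$, the same polynomial
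$\chi_k$ bounds the growth of all admissible solutions from below, and
Theorem~\ref{sharp} shows that the bound is attained for a suitable
coefficient.

The number $\frac32$ in Theorem~\ref{refined} was chosen for convenience, and
we do not claim that it is optimal. We have not determined which equations
enter after \eqref{late}. Lemma~\ref{transfer} and Theorem~\ref{count} make
little use of the shape of \eqref{start}, so they may also be useful for
finding optimal constants in other classes, such as $\wu\,\wdn=R(z,w)$.

\end{document}
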